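\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of the kinetic Poincar\'e inequality]{A short proof of the kinetic Poincar\'e inequality\\ by rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the kinetic Poincar\'e inequality of Niebel and Zacher. We average the subsolution with a radial weight over a tube around a straight line, and differentiate once. The only term containing an $x$-derivative is removed by the rotation invariance of the weight. The proof needs no control problem, no Wronskian or inverse-matrix estimate, and no intermediate cylinder. It gives the inequality for every time gap, without error term, and with radius constant $R_0=2$ in place of $R_0\le7$. We show that the value $2$ is optimal.
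\end{abstract}

\maketitle

\section{Introduction}

Write $\T=\partial_t+v\cdot\nabla_x$ for the transport operator on $\R\times\R^d\times\R^d$. Let $B_r\subset\R^d$ be the open ball of radius $r$ about $0$, and let $\langle u\rangle_Q$ be the mean of $u$ over $Q$. Let $A=A(t,x,v)$ be a measurable $d\times d$ matrix with $\sum_{i,j}|A_{ij}|^2\le\Lambda^2$. No ellipticity is assumed. Weak subsolutions of the Kolmogorov equation
\begin{equation}\label{kol}
 \T u=\nabla_v\cdot(A\nabla_vu)
\end{equation}
are the functions $u\in C_tL^2_{x,v}\cap L^2_{t,x}H^1_v$ that satisfy $\T u\le\nabla_v\cdot(A\nabla_vu)$ in the sense of distributions. The following is the main theorem of \cite{NZ}.

\begin{thmA}[Niebel--Zacher {\cite[Theorem 1.2]{NZ}}]
There is a universal constant $R_0\in[1,7]$ with the following property. Let $\kappa>0$, $\varepsilon\in(0,1)$, and
\begin{gather*}
 Q_1=(-1,0]\times B_1\times B_1,\qquad Q_1^-=(-2-\kappa,-1-\kappa]\times B_1\times B_1,\\
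 \tilde Q=(-2-\kappa,0]\times B_{R_0(1+\kappa)}\times B_{R_0(1+\kappa^{-1})}.
\end{gather*}
Then every nonnegative weak subsolution $u$ of \eqref{kol} in $\tilde Q$ satisfies
\begin{equation}\label{NZ}
 \|(u-\langle u\rangle_{Q_1^-})_+\|_{L^1(Q_1)}
 \le C(d,\kappa,\Lambda)\Big(\varepsilon^{-1}\|\nabla_vu\|_{L^1(\tilde Q)}+\varepsilon^{2d}\|u\|_{L^1(Q_1)}\Big).
\end{equation}
\end{thmA}

\subsection*{Known results and proofs}
The obvious way to join two points of $\R^{1+2d}$ is to change the velocity, fly in a straight line, and change the velocity again. Guerand and Mouhot \cite{GM} started from this path. Integrating $\nabla_v\cdot(A\nabla_vu)$ by parts along it produces a non-integrable singularity. They avoided the singularity by an extra step in the $x$-direction, which they controlled by a transfer-of-regularity estimate. The result was an inequality with an error term, for elliptic $A$.

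Niebel and Zacher \cite{NZ} replaced this path by curved \emph{kinetic trajectories}, which are tangent to the span of $\T$ and $\nabla_v$, and obtained Theorem~A.

Anceschi, Dietert, Guerand, Loher, Mouhot and Rebucci \cite{ADGLMR} removed the error term, and also treated higher-order and nonlocal equations. They join the past and the future to a third, intermediate cylinder, using trajectories that solve a control problem with singular forcing. Their theorem is stated for one fixed time gap and a sufficiently large ambient cylinder.

Dietert, Mouhot, Niebel and Zacher \cite{DMNZ} constructed trajectories with critical scaling from the functions $r^{3/2}\cos\log r$ and $r^{3/2}\sin\log r$. They also introduced mollification along these trajectories, which is developed further in \cite{N}. The simplest earlier proof of the Poincar\'e inequality that we know is in the lecture notes of Brigati and Mouhot \cite{BM}. It combines the three cylinders of \cite{ADGLMR} with the trajectories of \cite{DMNZ}.

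\subsection*{What is new}
The main contribution of this note is the proof in Section~\ref{proof}. It returns to the straight line and replaces the construction and analysis of trajectories by the one-line identity \eqref{key}. It proves the following statement.

\begin{theorem}\label{main}
Let $\kappa,L>0$, $R>1$ and $S>\max\{1,2/\kappa\}$. Let $I$ be an open interval of length at most $L$. Let $I^-,I^+\subset I$ be intervals such that $t-s\ge\kappa$ for all $s\in I^-$ and $t\in I^+$. Put
\[
 Q^\pm=I^\pm\times B_1\times B_1,\qquad \Omega=I\times B_R\times B_S .
\]
Suppose that $u\in L^1(\Omega)$, that $\nabla_vu,F\in L^1(\Omega;\R^d)$, and that $\T u\le\nabla_v\cdot F$ in $\mathcal D'(\Omega)$. Then
\begin{equation}\label{ineq}
 \int_{Q^+}\int_{Q^-}\big(u(z)-u(z')\big)_+\dd z'\dd z
 \le C(d,\kappa,L,R,S)\int_\Omega\big(|\nabla_vu|+|F|\big).
\end{equation}
\end{theorem}

\begin{proof}[Theorem \ref{main} implies Theorem A]
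Take $I=(-2-\kappa,0)$, $I^-=(-2-\kappa,-1-\kappa)$, $I^+=(-1,0)$, and
\[
 L=2+\kappa,\qquad R=2(1+\kappa),\qquad S=2(1+\kappa^{-1}),\qquad F=A\nabla_vu.
\]
We have $|F|\le\Lambda|\nabla_vu|$, and the positive part of a mean is at most the mean of the positive part. Hence \eqref{ineq} gives
\[
 \|(u-\langle u\rangle_{Q_1^-})_+\|_{L^1(Q_1)}\le C(d,\kappa)\,(1+\Lambda)\,\|\nabla_vu\|_{L^1(\tilde Q)}
\]
for $R_0=2$, and therefore for every $R_0\ge2$. Since $\varepsilon^{-1}>1$, this implies \eqref{NZ}.
\end{proof}

The absence of an error term is not new; it is due to \cite{ADGLMR}. To our knowledge the value $R_0=2$ is new, and Proposition~\ref{sharp} shows that it is the least possible. Apart from calculus and mollification, the only result we use is the classical Poincar\'e inequality on a ball \cite[\S5.8.1]{E}: for $1\le q<\infty$ and $f\in W^{1,q}(B_S)$,
\begin{equation}\label{classical}
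 \|f-\langle f\rangle_{B_S}\|_{L^q(B_S)}\le C(d,q)\,S\,\|\nabla f\|_{L^q(B_S)} .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

Constants $C$ depend only on $d,\kappa,L,R,S$. Until Step 4, assume that $u$ and $F$ are smooth near $\overline\Omega$. Set
\[
 \bar u(t,x)=\langle u(t,x,\cdot)\rangle_{B_S},\qquad G=|\nabla_vu|+|F|+|u-\bar u| .
\]
By \eqref{classical} in the variable $v$, it suffices to bound the left side of \eqref{ineq} by $C\int_\Omega G$.

Let $\BB$ be the unit ball of $\R^{2d}$, with points $(a,b)\in\R^d\times\R^d$. Fix a \emph{radial} function $\varphi\in C_c^\infty(\BB)$ with $\varphi\ge0$ and $\int\varphi=1$. Fix $\delta\in(0,1]$ so small that $\delta L\le1$, $1+\delta L\le R$ and $2/\kappa+2\delta L\le S$.

\subsection*{Step 1: a tube around a straight line}
Fix $s\in I^-$, $t\in I^+$ and $x,y\in B_1$, and let $p=(x-y)/(t-s)$. For $\tau\in[s,t]$ put $\rho(\tau)=\delta\sqrt{(\tau-s)(t-\tau)}$. For $(a,b)\in\BB$ define
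\[
 X=y+(\tau-s)p+\rho^2a,\qquad V=p+(\rho^2)'a+\rho\, b,\qquad Z=(\tau,X,V).
\]
Thus $V=\partial_\tau X+\rho b$. We have $|p|<2/\kappa$ and
\begin{equation}\label{rho}
 \rho\le\delta L/2,\qquad |(\rho^2)'|\le\delta L,\qquad (\rho^2)''=-2\delta^2 .
\end{equation}
The segment from $y$ to $x$ lies in $B_1$. So $|X|<1+\delta L$ and $|V|<2/\kappa+2\delta L$, and hence $Z\in\Omega$. Define
\[
 m(\tau)=\int_\BB u(Z)\,\varphi(a,b)\dd a\dd b,\qquad g(\tau)=\int_\BB G(Z)\dd a\dd b .
\]

\subsection*{Step 2: differentiate the average}
For $s<\tau<t$ consider the vector field
\[
 D=\partial_\tau+\rho^{-1}\,(b\cdot\nabla_a-a\cdot\nabla_b).
\]
From the definitions, $DX=\partial_\tau X+\rho b$ and $DV=(\rho^2)''a+\rho'b+2\rho'b-a$. That is,
\begin{equation}\label{key}
 D\tau=1,\qquad DX=V,\qquad DV=3\rho'\,b-(1+2\delta^2)\,a .
\end{equation}
By \eqref{rho}, $\rho\,|DV|\le\frac32|(\rho^2)'|+3\rho\le3$. Since $b$ enters $Z$ only through the term $\rho b$ in $V$, we also have $(\nabla_v\cdot F)(Z)=\rho^{-1}\nabla_b\cdot[F(Z)]$. The chain rule and the inequality $\T u\le\nabla_v\cdot F$ now give
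\[
 D[u(Z)]=(\T u)(Z)+DV\cdot(\nabla_vu)(Z)\le\rho^{-1}\Big(\nabla_b\cdot[F(Z)]+3|\nabla_vu|(Z)\Big).
\]
Multiply by $\varphi$ and integrate by parts in $(a,b)$. The rotation field $b\cdot\nabla_a-a\cdot\nabla_b$ is divergence free and annihilates the radial function $\varphi$, so it contributes nothing on the left. Therefore
\begin{equation}\label{diff}
 m'(\tau)\le\frac1{\rho(\tau)}\int_\BB\Big(-F(Z)\cdot\nabla_b\varphi+3|\nabla_vu|(Z)\,\varphi\Big)\dd a\dd b\le C\,\frac{g(\tau)}{\rho(\tau)} .
\end{equation}
The function $m$ is continuous on $[s,t]$. For every $(a,b)$ we have $X=y$ at $\tau=s$ and $X=x$ at $\tau=t$. Hence
\[
 |m(s)-\bar u(s,y)|\le Cg(s),\qquad |m(t)-\bar u(t,x)|\le Cg(t).
\]
Integrate \eqref{diff} over $(s,t)$ and use $|u-\bar u|\le G$ once more. For all $v,w\in B_1$ we obtain
\begin{equation}\label{point}
 \big(u(t,x,v)-u(s,y,w)\big)_+\le G(t,x,v)+G(s,y,w)+C\Big(g(s)+g(t)+\int_s^t\frac{g(\tau)}{\rho(\tau)}\dd\tau\Big).
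\end{equation}

\subsection*{Step 3: integrate over the endpoints}
Fix $s,t,a,b$ and $\tau\in[s,t]$. The linear map $(y,x)\mapsto(y,p)$ has determinant $(t-s)^{-d}$, and $(y,p)\mapsto(X,V)$ is a shear followed by a translation. Consequently
\begin{equation}\label{shear}
 \int_{B_1}\int_{B_1}g(\tau)\dd x\dd y\le|\BB|\,L^d\,H(\tau),\qquad\text{where }H(\tau)=\int_{B_R\times B_S}G(\tau,\cdot,\cdot).
\end{equation}
Integrate \eqref{point} over $Q^+\times Q^-$. The two terms containing $G$ contribute at most $C\int_\Omega G$. By \eqref{shear}, so do $g(s)$ and $g(t)$. By \eqref{shear} and Tonelli's theorem, the last term contributes at most
\[
 C\int_IH(\tau)\int_{\tau-L}^{\tau}\int_\tau^{\tau+L}\frac{\dd t\dd s}{\delta\sqrt{(\tau-s)(t-\tau)}}\dd\tau
 =\frac{4CL}{\delta}\int_\Omega G .
\]
This proves \eqref{ineq} for smooth $u$ and $F$.

\subsection*{Step 4: approximation}
Let $\eta_n\ge0$ be standard mollifiers on $\R^{1+2d}$. For $f\in L^1(\Omega)$, extended by zero, put
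\[
 f_n(t,x,v)=\int f(t+t',\,x+x'+tv',\,v+v')\,\eta_n(t',x',v')\dd t'\dd x'\dd v' .
\]
Taking the argument of $f$ as the variable of integration shows that $f_n$ is smooth. The Galilean maps $(t,x,v)\mapsto(t+t',x+x'+tv',v+v')$ preserve Lebesgue measure, so $f_n\to f$ in $L^1$ by the usual density argument. Composition with these maps commutes with $\T$ and $\nabla_v$. So on any $\Omega'\Subset\Omega$, for large $n$, we have $\nabla_vu_n=(\nabla_vu)_n$ and $\T u_n\le\nabla_v\cdot F_n$.

Let $R'=(1+R)/2$ and $S'=(\max\{1,2/\kappa\}+S)/2$, and let $I'\Subset I$ be an open interval. Apply the smooth case to $u_n,F_n$ on $\Omega'=I'\times B_{R'}\times B_{S'}$, with the intervals $I^\pm\cap I'$. The constant depends on neither $n$ nor $I'$. Let $n\to\infty$, and then let $I'$ increase to $I$. This gives \eqref{ineq}. \qed

\section{The constant $R_0=2$ is optimal}

\begin{proposition}\label{sharp}
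Let $1\le S<2/\kappa$. There is a smooth function $u\colon\R^{1+2d}\to[0,1]$ such that $\nabla_vu=0$, $\T u\le0$ wherever $|v|<S$, and
\[
 \|(u-\langle u\rangle_{Q_1^-})_+\|_{L^1(Q_1)}>0 .
\]
Consequently the threshold $2/\kappa$ in Theorem~\ref{main} cannot be lowered, and the conclusion of Theorem~A fails for every $R_0\in[1,2)$.
\end{proposition}

\begin{proof}
Let $\xi=x_1-St$. Since $S\kappa<2$, we can choose $\theta$ with
\[
 \inf_{Q_1^-}\xi=S(1+\kappa)-1<\theta<S+1=\sup_{Q_1}\xi .
\]
Let $f\colon\R\to[0,1]$ be smooth, nondecreasing, and equal to $1$ exactly on $[\theta,\infty)$. Put $u=f(\xi)$. Then $\nabla_vu=0$, and $\T u=(v_1-S)f'(\xi)\le0$ for $|v|<S$. Moreover $\langle u\rangle_{Q_1^-}<1$, while $u=1$ on a subset of $Q_1$ of positive measure. This proves the first claim.

If $1\le R_0<2$, choose $\kappa>0$ with $R_0(1+\kappa)<2$. Then $S=R_0(1+\kappa^{-1})$ lies in $[1,2/\kappa)$. The function $u$ above is a nonnegative subsolution of \eqref{kol} in $\tilde Q$ for every $A$, and it violates \eqref{NZ} as $\varepsilon\to0$.
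\end{proof}

\section{Remarks}

\begin{remark}[Why the proof works]
Blurring the velocity by $\rho b$ lets us integrate $\nabla_v\cdot F$ by parts at the integrable cost $\rho^{-1}$. The price is that $V\ne\partial_\tau X$, so $\partial_\tau[u(Z)]$ contains the uncontrolled term $-\rho\,b\cdot\nabla_xu$. Up to a $v$-derivative, this term equals $-\rho^{-1}b\cdot\nabla_a[u(Z)]$. Against a radial weight, $b\cdot\nabla_a$ can be exchanged for $a\cdot\nabla_b$, which is again a $v$-derivative.

By \eqref{key}, $Z$ maps the integral curves of $D$ to kinetic trajectories in the sense of \cite{NZ}, and the rotation is akin to the oscillation in \cite{DMNZ}. Because the flow of $D$ preserves the weight, these curves never have to be computed or estimated.
\end{remark}

\begin{remark}[Comparison with earlier proofs]
We keep several ideas from earlier work. The straight line and the integration by parts against a smooth weight come from \cite{GM}. Integrable singularities of order $-1/2$ appear in \cite{NZ,DMNZ}. The observation that the smooth weight should not sit on $Q^-$ is from \cite{ADGLMR}. The following parts of the earlier proofs disappear.
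\begin{itemize}
\item \emph{The control problem.} In \cite{NZ,ADGLMR,BM} one designs independent forcing terms and solves a linear system to match position and velocity at both ends. Here only positions are matched, by a straight line, and \eqref{classical} handles the velocities.
\item \emph{The inverse of the endpoint map.} To integrate by parts, those proofs show that a matrix is invertible along the whole trajectory and estimate the blow-up of its inverse. This is property (iii) of \cite[Section 2]{NZ}, and obtaining it together with a bound on the forcing is described there as the main difficulty. Here it is replaced by $\nabla_v=\rho^{-1}\nabla_b$.
\item \emph{The cut-off or third cylinder.} The weight $\varphi$ acts on auxiliary variables. So there is neither the cut-off error of \cite{GM,NZ} nor the intermediate cylinder and second family of trajectories of \cite{ADGLMR,BM}.
\item \emph{Degenerating Jacobians.} The dependence of a trajectory on one endpoint degenerates at the other, which leads in \cite{NZ} to two separate changes of variables. Here the single substitution in \eqref{shear} has a Jacobian independent of $\tau$.
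\end{itemize}
\end{remark}

\begin{remark}[Other exponents, sources and solutions]
Three extensions mentioned in \cite{NZ} follow from the same proof.

First, let $1\le q<\infty$ and $u,\nabla_vu,F\in L^q(\Omega)$. Since $\int_s^t\rho^{-1}\dd\tau=\pi/\delta$, H\"older's inequality shows that \eqref{point} remains true, up to a constant depending also on $q$, when its left side is raised to the power $q$ and $G$ is replaced by $G^q$ throughout, including in $g$. Steps 3 and 4 and \eqref{classical} then give
\[
 \int_{Q^+}\int_{Q^-}\big(u(z)-u(z')\big)_+^q\dd z'\dd z\le C\int_\Omega\big(|\nabla_vu|^q+|F|^q\big).
\]
Second, if $\T u\le\nabla_v\cdot F+h$ with $h\in L^q(\Omega)$, add $|h|$ to $G$. The bound $m'\le Cg/\rho$ still holds because $\rho\le1$, and $|h|^q$ is added to the integrand on the right. Third, if $\T u=\nabla_v\cdot F+h$, apply the result to $u$ and to $-u$. This replaces the positive part by the absolute value.
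\end{remark}

\end{document}
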